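\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\J}{\mathbf{J}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{Relations between linear and de Jonqui\`eres maps over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $k$ be an arbitrary field, and let $\Bir(\p^2)$ be the \emph{Cremona group} over $k$. It contains the linear group $\A=\Aut(\p^2)$ and the \emph{de Jonqui\`eres group} $\J\cong\PGL(2,k(t))\rtimes\PGL(2,k)$, which is the stabiliser of the pencil of lines through $(1:0:0)$. We will use the involutions $\sigma\in\J$ and $\tau\in\A$ given by
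\[\sigma\colon (X:Y:Z)\dasharrow (YZ:XZ:XY),\qquad \tau\colon (X:Y:Z)\mapsto(Y:X:Z).\]

\bigskip

When $k$ is algebraically closed, $\A$ and $\J$ generate $\Bir(\p^2)$, by Noether and Castelnuovo. The relations were described in \cite{Giz}, \cite{Isk} and \cite{Wri}. Blanc \cite{Bla} then showed that $\Bir(\p^2)$ is obtained from the amalgamated product $\A\star_{\A\cap\J}\J$ by imposing the single relation $\sigma\tau=\tau\sigma$. Further presentations were given in \cite{Zim16} and \cite{UZ}. These results do not say how many times the defining relations have to be used.

For perfect fields, a list of generators and relations is given in \cite{IKT}. The groupoid of birational maps between Mori fibre spaces is presented by Sarkisov links and elementary relations, see \cite{LZ,LS} for perfect fields and \cite{BFSZ} in general. These lists are long, involve many other surfaces, and do not single out the relations between $\A$ and $\J$. It is known that $\A$ and $\J$ fail to generate over $\mathbb{R}$ \cite{Zim18} and over perfect fields having a Galois extension of degree $8$ \cite{LZ}. More cases follow from the quotients constructed in \cite{Sch} and \cite{BFSZ}.

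\bigskip

In this note, we give a short presentation of the group generated by $\A$ and $\J$ which is valid over every field, perfect or not. We also find exactly the fields over which each half of Blanc's theorem holds. Denote by $\Delta(k)\subset\{2,\dots,8\}$ the set of degrees of the non-trivial extensions of $k$ of degree at most $8$.

\begin{theo}\label{Fields}
Let $k$ be any field, and let $\Psi\colon \A\star_{\A\cap\J}\J\to\Bir(\p^2)$ be the natural homomorphism.
\begin{enumerate}
\item The kernel of $\Psi$ is normally generated by its elements of the form
\[j_1\tau j_2\tau\cdots j_n\tau,\qquad j_1,\dots,j_n\in\J,\quad n\le 6.\]
The bound $6$ cannot be lowered if the smallest element of $\Delta(k)$ is $5$ or $6$.
\item The kernel of $\Psi$ is normally generated by $\sigma\tau\sigma\tau$ if and only if $\Delta(k)\subset\{7,8\}$.
\item $\Psi$ is surjective if and only if $\Delta(k)\subset\{3\}$ or $\Delta(k)\subset\{5\}$.
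\end{enumerate}
In particular, the presentation of \cite{Bla} holds over $k$ if and only if every non-constant polynomial of degree at most $8$ over $k$ has a root in $k$.
\end{theo}

For instance, let $k$ be separably closed and imperfect, of characteristic $p$. Then $(1)$ is a presentation of the whole Cremona group exactly when $p\neq 2,7$, and the presentation of \cite{Bla} holds exactly when $p\ge 11$.

The second result is quantitative, and also sharpens \cite{Bla} for algebraically closed fields. If $w\in\A\star_{\A\cap\J}\J$ is a product of conjugates of $(\sigma\tau\sigma\tau)^{\pm1}$, its \emph{area} is the least number of factors in such a product. Let $\delta(r)$ be the supremum of the areas of those $w$ which can be written with at most $r$ letters of $\A\cup\J$. The degrees of the letters are not restricted, so even the finiteness of $\delta(r)$ needs a proof.

\begin{theo}\label{Dehn}
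For every field $k$, there are constants $c,C>0$ such that $cr^2\le\delta(r)\le Cr^2$ for all large $r$.
\end{theo}

So whenever Blanc's presentation holds, every relation of length $r$ follows from $O(r^2)$ applications of $\sigma\tau=\tau\sigma$, and this is optimal. We do not prove a similar estimate for the additional relations of Theorem~\ref{Fields}$(1)$.

As in \cite{Isk} and \cite{Bla}, we simplify a relation at the place where some degree is largest. We do this on a variant of the complex of \cite{Wri}, with the numerical invariants of the Sarkisov program but without the classification of links. For Theorem~\ref{Dehn}, the closest earlier work is that of Lonjou \cite{Lon}. She used two commuting Halphen twists to show that Wright's graph is not hyperbolic, and obtained a hyperbolic graph by adding edges. Both ideas are used below.

\bigskip

We first fix some notation. A \emph{model} is a regular projective surface with function field $k(\p^2)$; see \cite[Chapter 9]{Liu} for blow-ups and intersections on such surfaces. Points are closed points, proper or infinitely near, and a point is \emph{rational} if it has degree $1$. Let $\ZZ$ be the Picard--Manin lattice, that is, the direct limit of the Picard groups of all models. It has an intersection form of signature $(1,\infty)$ and a linear form $\omega$, given by $\omega(x)=-K_S\cdot x$ for $x\in\Pic(S)$. Given a model $T$, every real class can be written
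\[x=x_T-\sum_p m_pe_p,\]
where $x_T\in\Pic(T)\otimes\mathbb{R}$ and $e_p$ is the total exceptional class of the point $p$. We have $e_p^2=-\deg p$ and $\omega(e_p)=\deg p$. If $x$ is nef, then $m_p\ge m_q\ge0$ whenever $q$ is infinitely near to $p$, and the points with $m_p>0$ are the \emph{base-points} of $x$ on $T$.

A \emph{net} is the class of the lines of a model isomorphic to $\p^2$. A \emph{pencil} is the class $f$ of the fibres of a model $\F_n\to\p^1$, which is then called a \emph{ruled model} of $f$. Let $\X$ be the graph in which each net $\ell$ is joined to the pencils $\ell-e_q$, where $q$ is a proper rational point of its plane. This is the coset graph of $\A$ and $\J$ in $\Bir(\p^2)$, so it is connected if and only if $\Psi$ is surjective. The component of the standard net $\ell_0$ is the quotient of the Bass--Serre tree by the free action of $\ker\Psi$. Hence $\ker\Psi=\pi_1(\X,\ell_0)$, and word length is comparable to path length. We call \emph{squares} the translates of the closed path of length $4$ given by $\sigma\tau\sigma\tau$. The area of a word is then the least number of squares needed to contract its path.

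Two distinct pencils $f,g$ have a common neighbour if and only if $f\cdot g=1$; we then say that they are \emph{transverse}. In this case they are the rulings of a model $Q(f,g)\cong\p^1\times\p^1$, and their common neighbours are the nets $f+g-e_q$ with $q\in Q(f,g)(k)$. Two such nets form a square with $f$ and $g$ if the two points are on no common fibre. By using a third point, we see that any two of them differ by at most two squares. We can therefore describe paths by \emph{chains}, which are sequences of pencils where consecutive terms are transverse. A closed chain is a \emph{cycle}. Since $\A\setminus\J=(\A\cap\J)\tau(\A\cap\J)$, cycles of length $n$ correspond, up to conjugation, to the elements $j_1\tau\cdots j_n\tau$ of $\ker\Psi$.

Let $T\cong\F_n$ be a ruled model of $f$, and let $x$ be a nef class with $f\cdot x=2\mu>0$. We write
\begin{equation}\label{Form}
x=-\mu K_T+bf-\sum m_pe_p,
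\end{equation}
and a direct computation gives
\begin{equation}\label{Square}
x^2=\mu\,\omega(x)+2b\mu+\sum m_p(\mu-m_p)\deg p.
\end{equation}
Intersecting $x$ with a section of square $-n$, we get $b\ge(n-2)\mu$; so $b<0$ forces $n\le1$. If $n=0$, the second ruling $g$ satisfies $g\cdot x=f\cdot x+b$. If $n=1$, the net $\ell$ of $T$ satisfies $\ell\cdot x=3\mu+b$.

If a proper point $p\in T$ has the same degree as its image $\bar p\in\p^1$, we can perform the elementary transformation at $p$. It changes $n$ by $\deg p$ modulo $2$, adds $(\mu-m_p)\deg p$ to $b$, replaces $m_p$ by $2\mu-m_p$, and keeps the other multiplicities. The condition on the degree holds if $m_p>\mu$, because $2\mu\deg\bar p\ge m_p\deg p$. After finitely many such steps, we thus reach a ruled model where $m_p\le\mu$ for all $p$. We call it \emph{reduced} for $x$.

Finally, two planes or ruled models are \emph{equivalent} if the birational map between them has only rational base-points. Denote by $\rho$ the Picard number. The quantity $\rho+K^2$ is $10$ on these surfaces, and changes by $1-\deg p$ when $p$ is blown up. So they are equivalent if and only if some model with $\rho+K^2=10$ dominates both. Blowing up the union of two sets of base-points shows that this relation is transitive. A plane or ruled model equivalent to $\p^2$ is called \emph{split}, and so are its net or pencil. On a split model, split nets and pencils have only rational base-points.

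\bigskip

Theorem~\ref{Fields} will follow from three lemmas.

\begin{lemm}\label{Descent}
Let $f\neq g$ be pencils. Assume that $\Delta(k)\subset\{3\}$, or that $\Delta(k)\subset\{5\}$, or that $f$ and $g$ are split. Then there is a pencil $f'$ transverse to $f$ with $f'\cdot g<f\cdot g$. In the last case, we can choose it so that $Q(f,f')$ is split.
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Descent}$]
Suppose that there is no such $f'$. Take a ruled model of $f$ which is reduced for $x=g$, and split in the last case. As $g^2=0$ and $\omega(g)=2$, Equation~(\ref{Square}) gives $b<0$. The model is not $\F_0$, as its second ruling would be a suitable $f'$. So it is the blow-up of a plane at a rational point $q$. On this plane, write $g=d\ell-\sum m_pe_p$, so that
\[\sum m_p\deg p=3d-2,\qquad \sum m_p^2\deg p=d^2.\]
From $2\mu=d-m_q$ and $b=d-3\mu<0$ we get $m_q<d/3$. All rational points have multiplicity at most $m_q$, since otherwise some pencil of lines would be suitable.

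By the two equalities, some proper point $p$ has multiplicity $m>d/3$, and $\deg p\le8$. This point is not rational. This settles the split case, and otherwise $\deg p\in\{3,5\}$. As $m\deg p>d$, the point $p$ is on no line defined over $k$. Its degree being prime, the elementary transformation at $p$ is defined. It leads to a surface $\F_n$ with $n$ even and with coefficient
\[b'=d-3\mu+(\mu-m)\deg p.\]
As before, $b'<0$ would provide a suitable $f'$. If $\deg p=3$, then $b'=d-3m<0$. So $\Delta(k)=\{5\}$, and $b'=\gamma-m_q\ge0$, where $\gamma=2d-5m$.

Put $\nu=d-2m$; then $0\le\gamma<\nu$. Summing over the points $p'\ne p$, we find
\[\sum m_{p'}\deg p'=5\nu-\gamma-2,\qquad \sum m_{p'}^2\deg p'=5\nu^2-\gamma^2.\]
If $p'$ is rational, then $m_{p'}\le m_q<\nu$. Otherwise $\deg p'\ge5$, and the second equality gives $m_{p'}\le\nu$. Hence $5\nu^2-\gamma^2\le\nu(5\nu-\gamma-2)$, that is, $\gamma^2\ge\nu(\gamma+2)$. This is absurd.
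\end{proof}

Pencils can also be viewed over an algebraic closure $\bar k$, which does not change their intersection numbers. Given a model $S$ over $\bar k$ and an ample real class $H$ on $S$, we call $H\cdot x$ the \emph{height} of $x\in\Pic(S)$. Chains always consist of pencils defined over $k$.

\begin{lemm}\label{Peak}
Let $g,f,g'$ be a chain in $\Pic(S)$, where $g\neq g'$ are both lower than $f$. Then $a=g\cdot g'\le3$, and the base-points of $g'$ on $Q(f,g)$ have total degree $2a$. Moreover:
\begin{enumerate}
\item[$(a)$] There is a chain from $g$ to $g'$ with at most four steps, all of whose terms belong to $\Pic(S)$ and are lower than $f$.
\item[$(b)$] If these base-points are rational, there is such a chain with at most three steps which differs from $g,f,g'$ by at most eight squares.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Peak}$]
Since $f\cdot g'=1$, the base-points of $g'$ on $Q(f,g)$ have multiplicity $1$, and $g'^2=0$ shows that their total degree is $2a$. Over $\bar k$, we thus have $g'=g+af-e_1-\dots-e_{2a}$. Let $W$ be the blow-up of these $2a$ points; it is dominated by $S$. The class
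\[g+g'-2f=2g+(a-2)f-e_1-\dots-e_{2a}\]
has negative height, so it is not effective. The sections of $2g+(a-2)f$ form a space of dimension $3(a-1)$. Hence $3(a-1)\le 2a$, that is, $a\le3$.

$(a)$ If $a=1$, the chain $g,g'$ works. Assume that $a\in\{2,3\}$, and put
\[\kappa=-K_W=g+g'-(a-2)f,\qquad \kappa^2=8-2a.\]
We claim that $\kappa$ is nef. This is clear if $a=2$. Let $a=3$, and let $C$ be an irreducible curve with $\kappa\cdot C<0$. As $\kappa$ is effective, so is $\kappa-C$, and $(g+g')\cdot C<f\cdot C\le2$. So $C$ lies in a fibre of $g$ or $g'$. This forces $f\cdot C=1$ and then $g\cdot C=g'\cdot C=0$. After renumbering, $C=g-e_1-e_2-e_3$. But then $g+g'-2f=C+(f+g-e_4-e_5-e_6)$ is effective, which is false.

So $W$ is a weak del Pezzo surface. Recall from \cite{Dem} that its negative curves are $(-1)$- and $(-2)$-curves, that the latter form a basis of a finite root system, and that a nef class $D$ with $D^2=0$ and $\kappa\cdot D=2$ is a pencil over $\bar k$. Consider the sequence of classes
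\[\begin{array}{ll}
g,\quad \kappa-f,\quad g'&\mbox{if }a=2,\\
g,\quad 2\kappa-g',\quad 2\kappa-f,\quad 2\kappa-g,\quad g'&\mbox{if }a=3.\end{array}\]
Each term $D$ satisfies $D^2=0$ and $\kappa\cdot D=2$, and consecutive terms have intersection $1$. Each term is lower than $f$, because $D-f$ is a non-zero combination of $g-f$ and $g'-f$ with non-negative coefficients. It remains to turn these classes into pencils defined over $k$.

Start from a term $D$. As long as the current class $D^*$ satisfies $D^*\cdot C=-t<0$ for some $(-2)$-curve $C$, replace it with its reflection $D^*-tC$. We check that $t=1$ at each step. The Hodge index theorem applied to $D^*-C$ gives $\kappa^2(2t-2)\le4$. So $t>1$ would imply $a=3$ and $D^*-C=\kappa$. Then $D-\kappa$ would be effective. For the three inner terms, this class is $g-f$, $g+g'-2f$ or $g'-f$, and has negative height. So $t=1$, and we only remove fixed components.

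The process ends with a class $D'$ which is non-negative on all $(-2)$-curves, and effective by Riemann--Roch. If $D'\cdot E=-t<0$ for a $(-1)$-curve $E$, the Hodge index theorem applied to $D'-tE$ gives $(2-t)^2\ge2t^2$, which is false. So $D'$ is nef. It is therefore a pencil over $\bar k$, it is the moving part of $|D|$, and it is lower than $f$.

Now $D$ is an integral combination of $f,g,g'$, so it is a class on some model over $k$. By Riemann--Roch, it has two independent sections there. Their ratio defines $D'$, which is thus defined over $k$. Finally, let $D_1,D_2$ be consecutive terms. Then $1=D_1'\cdot w(D_2')$ for some $w$ in the Weyl group generated by the reflections in $(-2)$-curves. As $D_2'$ is non-negative on these curves, $w(D_2')-D_2'$ is a non-negative combination of them. Hence $D_1'\cdot D_2'\le1$: either $D_1'=D_2'$, or the two functions define a birational map to $\p^1\times\p^1$ over $k$. Deleting repetitions, we obtain the required chain.

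$(b)$ Starting from $T_0=Q(f,g)$, we perform elementary transformations with respect to $f$ at base-points of $g'$. We choose each time one where $H$ has the largest multiplicity, which we can take to be proper. Each step removes one base-point. We obtain ruled models $T_0,\dots,T_{2a}=Q(f,g')$, defined over $k$ and dominated by $S$ over $\bar k$.

Let $b_i$ be the coefficient in (\ref{Form}) of $x=H$ on $T_i$. By our choices, $b_{i+1}-b_i$ is non-decreasing. Since $b_0=H\cdot(g-f)$ and $b_{2a}=H\cdot(g'-f)$ are negative, all $b_i$ are negative. So the $T_i$ are alternately $\F_0$ and $\F_1$, and the second ruling $g_i$ of $T_{2i}$ is lower than $f$. The net of $T_{2i+1}$ is adjacent to $f$, $g_i$ and $g_{i+1}$. The chain $g_0,\dots,g_a$ therefore differs from $g,f,g'$ by at most $2(a+1)$ squares.
\end{proof}

\begin{lemm}\label{General}
Let $k$ be infinite, and let $k(\theta_1),\dots,k(\theta_s)$ be finite extensions whose degrees have sum at most $8$. There are points $p_1,\dots,p_s\in\p^2$ with these residue fields whose blow-up $V$ has the following property. The minimal resolution of $V_{\bar k}$ is a weak del Pezzo surface, and its $(-2)$-curves are exactly the curves contracted in $V_{\bar k}$. In particular, $-K_V$ is ample.
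\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{General}$]
Let $\Gamma$ be a nodal cubic whose smooth locus is $\mathbb{G}_m$, with a flex at $1$. We may assume that $\theta_i\ne0$, and we take $p_i=\lambda_i\theta_i\in\Gamma$ with general $\lambda_i\in k^*$. Over $\bar k$, these points form a divisor $\sum z_j$ on $\Gamma$. A point which occurs $m$ times gives a singularity of type $A_{m-1}$ on $V_{\bar k}$, and the minimal resolution is obtained by blowing up the $z_j$ successively on $\Gamma$. The strict transform of $\Gamma$ is anticanonical, irreducible and of positive square, so this surface is a weak del Pezzo surface.

A $(-2)$-curve which is not contracted in $V_{\bar k}$ comes from a plane curve of some degree $d>0$ and is disjoint from $\Gamma$. Its multiplicities $n_j\ge0$ thus satisfy $\sum n_j=3d$ and $\prod z_j^{n_j}=1$. There are finitely many possible classes, and each imposes a non-trivial condition on the $\lambda_i$. So there is no such curve.
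\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Fields}$]
$(a)$ \emph{The relations listed are sufficient.} Given a cycle, choose a model $S$ over $\bar k$ such that $\Pic(S)$ contains its terms. Choose an ample real class $H$ which gives distinct heights to distinct elements of $\Pic(S)$. Only finitely many pencils of $\Pic(S)$ lie below a given height. Let $f$ be the highest pencil of the cycle. At each occurrence $g,f,g'$, we cancel $f$ if $g=g'$, and otherwise we insert the chain of Lemma~\ref{Peak}$(a)$. This lowers the maximal height, and changes the cycle only by squares and by cycles of length at most $6$. After finitely many rounds the cycle is trivial, which proves the first assertion of $(1)$.

If $\Delta(k)\subset\{7,8\}$, the base-points in Lemma~\ref{Peak} are rational, since their total degree is at most $6$. We can then always use Lemma~\ref{Peak}$(b)$, so squares suffice.

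$(b)$ \emph{One relation is not sufficient if $d=\min\Delta(k)\le6$.} Fix a pencil $f$ and an equivalence class of models. For a closed path in $\X$, count the edges which go from a net of this class to $f$, minus those which go from $f$ to a net of this class. This count is a homomorphism on $\pi_1(\X,\ell_0)$. It vanishes on squares, as the two nets of a square have equivalent planes. It therefore suffices to find a cycle which passes through $f$ once, between pencils $g$ and $g'$ such that $Q(f,g)$ and $Q(f,g')$ are not equivalent.

If $d=2$, let $s,t$ be affine coordinates, and let $s^2+\alpha s+\beta$ be irreducible over $k$. The functions $s$, $t$ and $(st+\alpha t+\beta)/(t-s)$ define pairwise transverse pencils $f,g,g'$, and $g'$ has a base-point of degree $2$ on $Q(f,g)$.

If $d\ge3$, then $k$ is infinite, and an extension of degree $d$ is simple by minimality. Apply Lemma~\ref{General} to two rational points and a point $p$ of degree $d$. Let $f,g$ be the pencils of lines through the rational points. Then $V$ is the blow-up of $Q(f,g)$ at $p$ and at a rational point. Let $W=V$ if $d$ is odd, and let $W$ be the blow-up of $Q(f,g)$ at $p$ if $d$ is even. In both cases, $-K_W$ is ample. Testing it on the strict transforms of the fibres of $f$, we see that the points blown up lie on distinct fibres and have the same degrees as their images in $\p^1$. The elementary transformations at these points lead to a surface $\F_n$ with $n$ even. It is dominated by $W$, so $n\le 1$ by ampleness. It is thus of the form $Q(f,g')$, and is not equivalent to $Q(f,g)$.

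For small $\varepsilon>0$, the class $-K_W-\varepsilon f$ is ample, and takes the values $2-\varepsilon,2,2-\varepsilon$ on $g,f,g'$. We pull it back to a resolution of $W_{\bar k}$ and perturb it to an ample class. Lemma~\ref{Peak}$(a)$ then completes $g,f,g'$ to the required cycle.

$(c)$ \emph{Length $5$ is not sufficient if $d\in\{5,6\}$.} We show that the count used in $(b)$ vanishes on all cycles of length at most $5$. For this, let $g_1,\dots,g_s$ be a chain avoiding $f$, with $s\le4$ and with both ends transverse to $f$. We have to prove that $Q(f,g_1)$ and $Q(f,g_s)$ are equivalent.

If they are not, $g_s$ has a base-point $p$ of degree at least $5$ on $Q(f,g_1)$. Put $n_i=f\cdot g_i$, and write the multiplicity of $g_i$ at $p$ as $n_it_i$. Then $t_1=0$, $t_s=1$ and $n_1=n_s=1$. The class $g_i/n_i-g_{i+1}/n_{i+1}$ has square $-2/N$, where $N=n_in_{i+1}$. Like $e_p$, it lies in the negative semi-definite space $f^\perp$, so the Cauchy--Schwarz inequality gives $5(t_{i+1}-t_i)^2\le2/N$. Since $N(t_{i+1}-t_i)$ is an integer, we get $|t_{i+1}-t_i|\le1/3$, with equality only if $N=3$. Hence $s=4$ and $n_1n_2=n_2n_3=n_3n_4=3$, which is impossible. This completes the proof of $(1)$ and $(2)$.

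$(d)$ \emph{Generation.} If $\Delta(k)\subset\{3\}$ or $\Delta(k)\subset\{5\}$, then $\X$ is connected by Lemma~\ref{Descent}. Assume now that neither inclusion holds. If $k$ is infinite, Lemma~\ref{General} provides points $p_i$ as in one of the lines of the following table. (For the first line, pass to a minimal non-trivial subextension, which is simple.)
\[\begin{array}{l|c|l}
\mbox{degrees of the }p_i& d& \mbox{multiplicities }m_i\\ \hline
(2,2,2,2),\ (4,4)\mbox{ or }(8)&17&\mbox{all equal to }6\\
(6)&5&2\\
(7)&8&3\\
(3,5)&16&(5,6)
\end{array}\]
If $k$ is finite, we use the third line, with the point $(\theta:\theta^3:1)$, where the conjugates of $\theta$ form a normal basis of the extension of degree $7$. No three or six of them have sum zero, so the seven geometric points are in general position.

The table lists classical homaloidal types with at most eight base-points, so $\ell=d\ell_0-\sum m_ie_{p_i}$ is non-negative on all $(-1)$-classes over $\bar k$. It is also orthogonal to the $(-2)$-curves. So it is nef and defines a birational morphism to $\p^2$ \cite{Dem}; being defined over $k$, it is a net. Choose a rational point $q\in\p^2$ where this map is a local isomorphism. (If $k$ is finite, any rational point works: the contracted curve lies over a point of degree $7$.) Then $f=\ell_0-e_q$ and $g=\ell-e_q$ are pencils, and $f\cdot g=2\mu$ with $\mu=(d-1)/2$.

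On the blow-up $\F_1$ of $q$, the multiplicities $m_p$ of $g$ are at most $\mu$. The table also shows that $(\mu-m_p)\deg p\ge\mu$ for every point $p$ of odd degree. Any pencil transverse to $f$ has the form $f'=\ell_0+af-\sum_{p\in I}e_p$, where $I$ has total degree $2a+1$. So $I$ contains a point of odd degree, and
\[f'\cdot g=d-\mu+\sum_{p\in I}(\mu-m_p)\deg p\ \ge\ d\ =\ f\cdot g+1.\]
Suppose that a chain joins $f$ to $g$. Choose $S$ and $H$ as in $(a)$, with $H$ the sum of $g$ and a very small ample class. Then $f$ and $g$ are lower than all the pencils of $\Pic(S)$ defined over $k$ and transverse to them. The highest term of a chain from $f$ to $g$ is thus never $f$ or $g$, and the process of $(a)$ lowers the maximal height forever. This is impossible, so $\X$ is not connected, which proves $(3)$.
\end{proof}

\bigskip

We turn to Theorem~\ref{Dehn}. From now on, all nets, pencils and ruled models are split. They span a subgraph $\X_0\subset\X$, and we denote by $\ZZ_0\subset\ZZ$ the lattice generated by $\ell_0$ and the classes $e_p$ of rational points. By Lemma~\ref{Descent}, two pencils $f,g$ are at distance at most $2f\cdot g$ in $\X_0$. A net is the sum of any adjacent pencil and an effective class, so any two vertices $v,w$ are at distance at most $2v\cdot w+2$.

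The real classes $x$ of $\ZZ_0$ with $x^2=1$ and $x\cdot\ell_0>0$ form a hyperbolic space, where $\cosh\mathrm{dist}(x,x')=x\cdot x'$. Those which are nef and satisfy $\omega(x)\ge0$ form a convex subset $P$, which contains the nets. For $v,w$ in the closed positive cone and $x\in P$, the Cauchy--Schwarz inequality in $x^\perp$ gives
\begin{equation}\label{CS}
v\cdot w\le2(v\cdot x)(w\cdot x).
\end{equation}
A \emph{Halphen class} is a primitive $u\in\ZZ_0$ with $u^2=\omega(u)=0$ and $u\cdot\ell_0>0$. A \emph{cusp} is a pencil or a Halphen class. Two distinct cusps, or a net and a cusp, have intersection at least $1$. For a Halphen class $u$, the formula
\begin{equation}\label{Du}
d_u(v,w)^2=-\Big(\frac{v}{u\cdot v}-\frac{w}{u\cdot w}\Big)^2
\end{equation}
defines a pseudo-distance on the classes with $u\cdot v>0$, which is Euclidean on the hyperplane $u\cdot v=1$.

\begin{lemm}\label{Short}
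Let $\ell_1,\dots,\ell_n$ be the successive nets of a simple closed path in $\X_0$. The geodesic polygon of $P$ with these vertices has length $O(n)$. Moreover, the area of any closed path in $\X_0$ is bounded in terms of its length.
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Short}$]
Let $f_i$ be the pencil between $\ell_{i-1}$ and $\ell_i$. Then
\[\ell_{i-1}\cdot\ell_i\le(f_{i-1}+f_i)\cdot(f_i+f_{i+1})=f_{i-1}\cdot f_{i+1}+2.\]
For the first assertion, it thus suffices to prove that, for $n\ge3$,
\[\sum_i\sqrt{f_{i-1}\cdot f_{i+1}}\le(n-2)\pi.\]
We compare cusp areas with the total area, as is usual in the theory of hyperbolic Dehn filling. The horoballs $B_i=\{x\mid f_i\cdot x<1/\sqrt2\}$ are disjoint, and $\mathrm{dist}(B_i,B_j)=\log(f_i\cdot f_j)$. In particular, consecutive ones are tangent. Use a half-space model with $f_1$ at infinity. Straighten the broken line through the points $f_2,\dots,f_n$ of the boundary, keeping the lengths of its segments and the Euclidean sizes of the horoballs. No distance between horoballs decreases, and consecutive ones remain tangent.

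We obtain an ideal $n$-gon in a hyperbolic plane, with disjoint horodiscs $B_i'$ at its vertices. Each side is covered by the closed horodiscs at its two ends, and so misses the other open ones. The polygon therefore contains the whole sector of $B_i'$ between the two adjacent sides. This sector has area $\exp(\mathrm{dist}(B_{i-1}',B_{i+1}')/2)\ge\sqrt{f_{i-1}\cdot f_{i+1}}$, while the polygon has area $(n-2)\pi$.

For the second assertion, we may assume that the path is simple and passes through $\ell_0$. By the first one, its nets and pencils have bounded degree. So they belong to $\Pic(S)$, where $S$ is a blow-up of $\p^2$ at a bounded number of points. Apply part $(a)$ of the proof of Theorem~\ref{Fields}, with $H$ the sum of $\ell_0$ and a small ample class. All the models $Q(f,g)$ which occur are split, so we can always use Lemma~\ref{Peak}$(b)$. The number of rounds is bounded, since $\Pic(S)$ contains a bounded number of pencils of bounded degree. Each round at most doubles the length of the cycle, and uses at most eight squares for each of its terms.
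\end{proof}

\begin{lemm}\label{Thick}
Let $x\in P$, and let $M$ be the minimum of $f\cdot x$ over all pencils $f$.
\begin{enumerate}
\item[$(a)$] There is a net $\ell$ with $\ell\cdot x\le2M+2/M$.
\item[$(b)$] If $M\ge6$, there are a Halphen class $u$ and a net $\ell$ such that $u\cdot x\le6/M$, $u\cdot\ell\le4$ and $d_u(\ell,x)\le2$.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Thick}$]
The minimum exists, because on a model where $x$ is defined only finitely many integral nef classes have bounded intersection with $x$. Let $f$ attain it, and let $T\cong\F_n$ be a ruled model of $f$ which is reduced for $x$. Then $\mu=M/2$, and (\ref{Square}) gives $(n-2)\mu\le b\le1/(2\mu)$.

$(a)$ We reach $\F_1$ by $|n-1|$ elementary transformations at rational points not on a negative section. Each adds at most $\mu$ to $b$. The resulting net satisfies $\ell\cdot x\le3\mu+b+|n-1|\mu\le4\mu+1/\mu$.

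$(b)$ Suppose first that $b<0$. The minimality of $f\cdot x$ shows that $n=1$, and that $f=\ell-e_q$, where $m_q$ is the largest multiplicity of $x$ on the plane of $\ell$. The inequality $b<0$ means that $m_q<\ell\cdot x/3$. In this case, we replace $T$ with this plane, $\mu$ with $\ell\cdot x/3$, and $b$ with $0$. In all cases, (\ref{Form}) and (\ref{Square}) now hold with $b\ge0$, $0\le m_p\le\mu$ and $\mu\ge M/3\ge2$.

Let $I$ be the set of points with $m_p>\mu/2$, and put $u=-K_T-\sum_{p\in I}e_p$. Then $x=\mu u+z$, where
\[z=bf+\sum_{p\in I}(\mu-m_p)e_p-\sum_{p\notin I}m_pe_p.\]
Write $s_1=\sum_{p\in I}(\mu-m_p)$ and $s_2=\sum_{p\notin I}m_p$. By (\ref{Square}), we have
\[\omega(x)+2b+(s_1+s_2)/2\le1/\mu.\]
On the other hand, $\omega(x)=\mu\,\omega(u)+2b+s_1-s_2$. Hence $|\omega(u)|\le2/\mu^2<1$, and the integer $\omega(u)=K_T^2-|I|=u^2$ is zero. Put $\eta=u\cdot x=2b+s_1$. We find that $u$ is a Halphen class, that $\eta\le2/\mu\le6/M$, and that $s_2=\eta-\omega(x)\le\eta$. In particular, $-z^2\le s_1^2+s_2^2\le2\eta^2$.

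The surface $T$ is a plane, or $\F_n$ with $n\le2$. If it is a plane or $\F_1$, let $\ell$ be its net. Otherwise take the net $\ell=-K_T/2-e_q$, where $q$ is a rational point not on a negative section. In each case, $u\cdot\ell\in\{3,4\}$ and $\ell\cdot z\le\eta$. Therefore
\[d_u(\ell,x)^2=-\Big(\frac{\ell}{u\cdot\ell}-\frac z\eta\Big)^2\le\frac23+2<4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Dehn}$]
For $N\ge1$, let $\mathcal{K}_N$ be the following simplicial complex. Its vertices are the nets and the cusps. A net $\ell$ is joined to every other vertex $v$ with $\ell\cdot v\le N$, and two cusps are never joined. All triangles of this graph are filled in. The graph $\X_0$ is contained in $\mathcal{K}_N$.

$(a)$ \emph{For some fixed $N$, a closed path of length $r$ in $\X_0$ can be contracted in $\mathcal{K}_N$ with $O(r)$ triangles.} We may assume that the path is simple. By Lemma~\ref{Short}, its nets $\ell_i$ span a polygon of length $O(r)$ in $P$. A hyperbolic geodesic space satisfies a linear isoperimetric inequality \cite[Proposition III.H.2.7]{BH}. So there is a constant $R\ge1$ such that this polygon bounds a triangulated disc with $O(r)$ triangles, whose vertices are points of $P$ with $x\cdot x'\le R$ along every edge. After subdividing, we can assume that the $\ell_i$ are among its boundary vertices.

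Fix $\varepsilon>0$ with $4R\varepsilon^2<1$. If some cusp $v$ satisfies $v\cdot x<\varepsilon$, we label the vertex $x$ with $v$. By (\ref{CS}), this cusp is unique, and adjacent vertices never receive distinct cusps. If there is no such cusp, Lemma~\ref{Thick}$(b)$ gives $\varepsilon\le M\le6/\varepsilon$. Using Lemma~\ref{Thick}$(a)$, we then label $x$ with a net $\ell$ such that $\ell\cdot x$ is bounded, taking $\ell=x$ if $x$ is a net. By (\ref{CS}) again, the labels define a simplicial map to $\mathcal{K}_N$ for a fixed $N$.

Let $f_i$ be the pencil between $\ell_{i-1}$ and $\ell_i$. On the segment $[\ell_{i-1},\ell_i]$ we have $f_i\cdot x\le1$. So each label there is $f_i$ or a net which is joined to $f_i$, if $N$ is large enough. The image of the boundary thus differs from our path by $O(r)$ triangles.

$(b)$ \emph{There is $N'\ge N$ with the following property. If a closed path of $m$ nets in $\mathcal{K}_N$ has all its vertices joined to one Halphen class $u$, it can be contracted with $O(m^2)$ triangles of $\mathcal{K}_{N'}$ whose vertices are nets.} Denote the nets by $\ell_i$, and put $y_i=\ell_i/(u\cdot\ell_i)$. The points
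\[y_{ij}=\Big(1-\frac jm\Big)y_1+\frac jm\,y_i,\qquad 1\le i\le m,\quad 0\le j\le m,\]
form a grid which fills the polygon of the $y_i$. Since $d_u(y_i,y_{i+1})^2\le2N$, neighbours in the grid are at bounded $d_u$-distance. By (\ref{Du}), two nets at bounded $d_u$-distance which have bounded intersection with $u$ also have bounded intersection with each other. It thus suffices to find, for each point $y$ of the grid, a net $\ell$ such that $u\cdot\ell$ and $d_u(\ell,y)$ are bounded. For $y=y_i$ we take $\ell_i$.

In general, $y^2\ge1/N^2$, so $x=y/\sqrt{y^2}$ belongs to $P$ and $u\cdot x\le N$. By (\ref{CS}), every other cusp $v$ satisfies $v\cdot x\ge1/(2N)$. If $M>12N$, the Halphen class of Lemma~\ref{Thick}$(b)$ must therefore be $u$, and this lemma provides $\ell$. Otherwise $1/(2N)\le M\le12N$, and Lemma~\ref{Thick}$(a)$ gives a net $\ell$ with $\ell\cdot x$ bounded. The inequalities $1\le u\cdot\ell\le2(u\cdot x)(\ell\cdot x)$ then show that $u\cdot\ell$ is bounded and that $d_u(\ell,y)\le2\,\ell\cdot x$.

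$(c)$ \emph{A closed path of length $r$ in $\X_0$ has area $O(r^2)$.} Take a van Kampen diagram in $\mathcal{K}_N$ with $O(r)$ triangles, given by $(a)$. Its Halphen vertices are interior. Each triangle contains at most one of them, so their valences $m$ have sum $O(r)$. We replace their stars with the discs of $(b)$. As $\sum m^2=O(r^2)$, we get a diagram in $\mathcal{K}_{N'}$ with $O(r^2)$ triangles and with all vertices in $\X_0$. We now replace each edge which is not in $\X_0$ with a path of length at most $2N'+2$ in $\X_0$. Each triangle becomes a closed path of bounded length, which has bounded area by Lemma~\ref{Short}.

$(d)$ \emph{The upper bound.} Let $\J_0\subset\J$ be the subgroup of maps with only rational base-points. Denote by $G$ and $G_0$ the quotients of $\A\star_{\A\cap\J}\J$ and $\A\star_{\A\cap\J}\J_0$ by the relation $\sigma\tau=\tau\sigma$. The group $\J_0$ embeds into $G_0$, since it embeds into $\Bir(\p^2)$, and $G=G_0\star_{\J_0}\J$.

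Let $w$ be a word of length $r$ which is trivial in $G$. If all its letters are in $\A\cup\J_0$, its path lies in $\X_0$ and $(c)$ applies. Otherwise, by the normal form theorem for amalgams, it contains a subword $jw'j'$, where $j,j'\in\J$ and where $w'$ is a word in $\A\cup\J_0$, of length $s\ge0$, which is equal in $G_0$ to an element of $\J_0$. By $(c)$, we can replace $jw'j'$ with one letter at the cost of $O((s+1)^2)$ squares. This shortens $w$ by $s+1$. Repeating the process, we find that $w$ has area $O(r^2)$.

$(e)$ \emph{The lower bound.} On $\p^1\times\p^1$, consider the anticanonical curves $F=\lambda$, where
\[F(s,t)=s^2t^2+(1-s^2)t+s.\]
For $\lambda\in\bar k$, the polynomial $F-\lambda$ is irreducible. Indeed, it has no factor depending on one variable only, and in a product of two factors of bidegree $(1,1)$ with leading term $s^2t^2$ in $t$, the coefficient of $t$ is divisible by $s$. These curves meet the lines at infinity at $(\infty,0)$, $(\infty,1)$ and $(0,\infty)$, where they are smooth. So the eight base-points are rational. Moreover, $F$ has finitely many critical points in every characteristic. Blowing up the base-points, we obtain a relatively minimal elliptic surface $S$, whose fibre $u=-K_S$ is a Halphen class. Its only reducible fibre lies at infinity, and has seven components: the two lines and five exceptional curves.

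As $\rho(S)=10$, there are classes $\alpha,\beta\in\Pic(S)$ which are orthogonal to all components of fibres and independent modulo $u$. Their intersection matrix is negative definite. On the generic fibre they have degree $0$ and define translations. These extend to commuting automorphisms $t_\alpha,t_\beta$ of $S$, which preserve $\X_0$. For $v\in\Pic(S)$, the class $t_\alpha(v)-v-(u\cdot v)\alpha$ is a combination of components of fibres, and similarly for $\beta$.

For a vertex $v$ of $\X$, put
\[\Phi(v)=\frac{1}{u\cdot v}(\alpha\cdot v,\ \beta\cdot v)\in\mathbb{R}^2.\]
Then $t_\alpha$ and $t_\beta$ translate $\Phi$ by the independent vectors $(\alpha^2,\alpha\cdot\beta)$ and $(\alpha\cdot\beta,\beta^2)$. Adjacent vertices satisfy $d_u^2\le2$, so their images are at bounded distance, by the Cauchy--Schwarz inequality in $u^\perp$. Each closed path in $\X$ is sent to a plane polygon. The signed area of this polygon is additive, and is uniformly bounded on squares.

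Choose paths in $\X_0$ from $\ell_0$ to $t_\alpha(\ell_0)$ and to $t_\beta(\ell_0)$. Following the relation $t_\alpha^nt_\beta^nt_\alpha^{-n}t_\beta^{-n}=1$, their translates form a closed path of length $O(n)$ in $\X_0$, which has finite area by $(c)$. Its image consists of four broken lines, and opposite ones are translates of each other. So it encloses a signed area $\pm n^2(\alpha^2\beta^2-(\alpha\cdot\beta)^2)$. The number of squares needed to contract this path is thus at least a positive multiple of $n^2$.
\end{proof}

\begin{thebibliography}{BFSZ}

\bibitem[BFSZ]{BFSZ} F. Bernasconi, A. Fanelli, J. Schneider, S. Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.

\bibitem[Bla]{Bla} J. Blanc, \emph{Simple relations in the Cremona group}, Proc. Amer. Math. Soc. 140 (2012), 1495--1500.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

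\bibitem[Dem]{Dem} M. Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

\bibitem[Giz]{Giz} M. Gizatullin, \emph{Defining relations for the Cremona group of the plane}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem[Isk]{Isk} V. Iskovskikh, \emph{Proof of a theorem on relations in the two-dimensional Cremona group}, Uspekhi Mat. Nauk 40 (1985).

\bibitem[IKT]{IKT} V. Iskovskikh, F. Kabdykairov, S. Tregub, \emph{Relations in the two-dimensional Cremona group over a perfect field}, Izv. Ross. Akad. Nauk Ser. Mat. 57 (1993).

\bibitem[LS]{LS} S. Lamy, J. Schneider, \emph{Generating the plane Cremona groups by involutions}, Algebr. Geom. 11 (2024), 111--162.

\bibitem[LZ]{LZ} S. Lamy, S. Zimmermann, \emph{Signature morphisms from the Cremona group over a non-closed field}, J. Eur. Math. Soc. 22 (2020), 3133--3173.

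\bibitem[Liu]{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Lon]{Lon} A. Lonjou, \emph{Sur l'hyperbolicit\'e de graphes associ\'es au groupe de Cremona}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019), Article 11.

\bibitem[Sch]{Sch} J. Schneider, \emph{Relations in the Cremona group over a perfect field}, Ann. Inst. Fourier 72 (2022), 1--42.

\bibitem[UZ]{UZ} C. Urech, S. Zimmermann, \emph{A new presentation of the plane Cremona group}, arXiv:1802.02735.

\bibitem[Wri]{Wri} D. Wright, \emph{Two-dimensional Cremona groups acting on simplicial complexes}, Trans. Amer. Math. Soc. 331 (1992).

\bibitem[Zim1]{Zim16} S. Zimmermann, \emph{The Cremona group of the plane is compactly presented}, arXiv:1408.4352.

\bibitem[Zim2]{Zim18} S. Zimmermann, \emph{The Abelianisation of the real Cremona group}, arXiv:1510.08705.

\end{thebibliography}

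\end{document}
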